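# The Approximability of Optimal Delegation in Liquid Democracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal delegation problem asks for the delegations in a social network that maximize the probability of electing the correct one of two alternatives. The best known approximation ratio is 1/2. It is attained by trivial rules in two cases: when the network is strongly connected, and when no voter is worse than a coin. We decide, in both cases, whether it can be improved. On connected networks it cannot, unless P = NP: it is NP-hard to distinguish an optimum of at least $1-\varepsilon$ from one of at most $1/2+\varepsilon$, even if the network is undirected. When no voter is worse than a coin it can: a polynomial-time algorithm attains accuracy $1/2+c(\mathrm{OPT}-3/4)$ on every network, for an absolute constant $c>0$. The threshold 3/4 is optimal unless P = NP. With neither assumption, approximation within a factor $2^{-n^{1-\varepsilon}}$ is NP-hard.

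## 1 Introduction

Liquid democracy lets a voter hand her ballot, together with any ballots she has received, to someone she trusts. When one of two alternatives is objectively correct, this allows votes to flow towards people who are more likely to be right. The price is that votes held by the same person are no longer independent. Caragiannis and Micha (2019) turned this tension into the *optimal delegation problem* (ODP): given the network and each voter's competence, choose the delegations that make a correct majority most likely. They proved that it is NP-hard to approximate within an additive 1/16.

Becker et al. (2021) showed that no polynomial-time algorithm achieves a ratio of $(\ln n)^{-C}$ for $n$ voters, unless P = NP. Their instances are poorly connected and contain misinformed voters, who are right with probability below 1/2. They also showed that removing either feature gives a 1/2-approximation. In a strongly connected network, everyone can follow the most competent voter. Without misinformed voters, everyone can vote directly.

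Neither rule makes any attempt to balance competence against independence, so one would expect to do better. Whether this is possible was left open. We answer the question in both cases, and the answers are opposite.

Our first result is that on connected networks the ratio 1/2 is optimal. Even if some delegation is correct with probability $1-\varepsilon$, it is NP-hard to find one that beats a coin by $\varepsilon$. This holds for undirected networks in which every competence is within $\varepsilon$ of 1/2. It also raises the additive hardness from 1/16 to any constant below 1/2.

Our second result is that without misinformed voters the ratio 1/2 can be improved, on every directed network. Here we find a sharp threshold. If the optimal accuracy exceeds 3/4 by $\gamma$, then a delegation that beats a coin by $c\gamma$ can be found in polynomial time. If it is only known to be at least 3/4, then beating a coin by any constant is NP-hard. Moreover, when the optimum is close enough to one, we can efficiently find a delegation whose accuracy is close to one.

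The table lists the resulting bounds on the approximation ratio. The impossibility statements assume P ≠ NP.

| Instances | Becker et al. (2021) | This paper |
|---|---|---|
| Strongly connected network | $1/2$ achievable | $1/2+\varepsilon$ impossible |
| All competences at least $1/2$ | $1/2$ achievable | $1/2+c/4$ achievable, $2/3+\varepsilon$ impossible |
| Unrestricted | $(\ln n)^{-C}$ impossible | $2^{-n^{1-\varepsilon}}$ impossible |

The constant $c$ is small, and we do not determine the exact ratio in the second row.

Section 2 reviews earlier work and Section 3 sets up the model. Sections 4, 5 and 6 treat the three rows of the table in turn, and Section 7 concludes. All proofs are in the Appendix.

## 2 Related Literature

Nitzan and Paroush (1982) showed that the most accurate voting rule gives each voter a weight proportional to the log-odds of her competence. Zhang and Grossi (2021) implement these weights on complete networks by letting voters split their votes. In ODP votes cannot be split and must travel along the network. Our algorithm uses a linearized form of the Nitzan–Paroush weights as upper limits on the weights it assigns.

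Kahng et al. (2021) and Berinsky et al. (2021) ask when delegation mechanisms outperform direct voting. Our benchmark is instead the best delegation, as in Caragiannis and Micha (2019) and Becker et al. (2021). These two papers are the closest to ours, and we are not aware of later improvements to their approximation bounds.

Gölz et al. (2018) observed that a delegation is a confluent flow, meaning that all flow leaves each node along a single arc. They used this to minimize the largest voting weight. We use the same correspondence, together with a rounding theorem of Chen et al. (2007) for uniform capacities. Non-uniform capacities make confluent flow harder (Shepherd and Vetta, 2017), and voters of different competence do call for different capacities. We get around this by solving one uniform problem for each level of competence and merging the solutions.

Three further ideas are borrowed. Encoding a truth assignment as a path through a chain of variable gadgets goes back to Even et al. (1976). Splitting a random sum into heavy and light terms follows Montgomery-Smith (1990). The reduction in Section 6 amplifies the set cover gadget of Becker et al. (2021).

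## 3 A model of optimal delegation

**Voters.** There is a set $V$ of $n$ voters, who are the vertices of a directed graph. An undirected network is one whose arcs come in opposite pairs. As in Becker et al. (2021), $n$ is odd, so that there are no ties. Voter $v$ has a rational *competence* $p_v\in[0,1]$ and a *bias* $b_v=2p_v-1$. She is *competent* if $p_v\ge 1/2$.

**Delegations.** In a *delegation* $d$, each voter either votes or delegates to one out-neighbour, and no cycle is formed. This partitions $V$ into trees directed towards their roots. The roots are called *gurus*, and the *weight* $w_g$ of guru $g$ is the number of voters in her tree.

**Accuracy.** The gurus cast independent votes $X_g\in\{-1,1\}$ with $\Pr(X_g=1)=p_g$, where $1$ is the correct vote. Put
$$S=\sum_g w_gX_g,\qquad \mathrm{acc}(d)=\Pr(S>0),\qquad \mathrm{OPT}=\max_d\mathrm{acc}(d).$$
An $\alpha$-approximation returns $d$ with $\mathrm{acc}(d)\ge\alpha\,\mathrm{OPT}$. The accuracy of a given delegation can be computed in polynomial time by dynamic programming over vote totals. Raising a competence never lowers it.

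**Drift and noise.** The *drift* of $d$ is $\mu=\mathbb E S=\sum_g b_gw_g$, and its *noise* is $\rho=(\sum_g w_g^2)^{1/2}$. Since weights are positive integers, $\rho\ge\sqrt n$.

**Two standard inequalities.** Hoeffding's (1963) inequality gives $\Pr(S\le\mu-x)\le e^{-x^2/(2\rho^2)}$ for $x\ge0$. We use the Berry–Esseen theorem in the following form (Shevtsova, 2010). Let $Z$ be a sum of independent variables, each within $a$ of its mean, and let $\sigma^2=\operatorname{Var}Z>0$. Then the distribution function of $(Z-\mathbb EZ)/\sigma$ differs from the standard normal one, $\Phi$, by at most $0.6\,a/\sigma$.

## 4 Connected networks

In a strongly connected network, everyone can delegate to a voter of maximum competence $p$, which gives accuracy $p$. Under any delegation the expected number of correct votes is at most $pn$, so $\mathrm{OPT}\le\min\{1,2p\}$ by Markov's inequality. This rule therefore has ratio at least 1/2 and additive error at most 1/2. Both guarantees are the best possible.

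**Theorem 1.** *For every $\varepsilon>0$, it is NP-hard to distinguish instances with $\mathrm{OPT}\ge1-\varepsilon$ from instances with $\mathrm{OPT}\le1/2+\varepsilon$. This holds even for connected undirected networks in which every competence is within $\varepsilon$ of $1/2$.*

*Hence, unless P = NP, no polynomial-time algorithm for these networks has a constant ratio above $1/2$ or a constant additive error below $1/2$.*

Drift alone is easy to maximize: send each vote to the best voter it can reach. The difficulty lies in gaining drift without creating noise.

We build a chain of $m$ stages, with competence rising from each stage to the next, and place a large bloc of votes at the bottom. Each stage consists of many copies of a gate that encodes a Boolean formula. If the formula is satisfiable, the bloc can pass every gate while picking up few other votes. It then climbs all $m$ stages, and the ratio of drift to noise is of order $m$, in suitable units.

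If the formula is unsatisfiable, a tree that passes a gate must absorb a large group of voters there. The stages grow so fast that most of any tree then lies close to its guru's stage. Votes can still be relayed upwards by $m$ separate trees, but this gives a ratio of order only $\sqrt m$. Taking many copies of the chain, with very small biases, turns the gap between $m$ and $\sqrt m$ into the gap in the theorem.

## 5 Competent voters

In this section every voter is competent, and the network is an arbitrary directed graph. Direct voting has accuracy at least 1/2.

### 5.1 Accuracy from cancellation

A delegation can be fairly accurate while its drift is negligible.

**Example 1.** One isolated voter is always right. The other $n-1$ voters have competence 1/2 and form a clique. Direct voting has accuracy $1/2+O(n^{-1/2})$. If the clique splits into two trees of equal size, however, they cancel half of the time and the informed voter decides. The accuracy is then 3/4.

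In a general network, such a cancellation is hard to find.

**Proposition 1.** *For every $\varepsilon>0$, it is NP-hard to distinguish $\mathrm{OPT}\ge3/4$ from $\mathrm{OPT}\le1/2+\varepsilon$. This holds even for undirected networks in which one voter has competence $1$ and all others have competence $1/2$. Hence, unless P = NP, no constant ratio above $2/3$ is achievable for competent voters.*

### 5.2 Accuracy from drift

Cancellation alone cannot take the accuracy beyond 3/4. Anything more requires drift, and with competent voters a constant share of that drift can be recovered efficiently.

**Theorem 2.** *There are an absolute constant $c>0$ and a polynomial-time algorithm that, given any network of competent voters, returns a delegation $d$ with*
$$\mathrm{acc}(d)\ \ge\ \tfrac12+c\,\max\{0,\ \mathrm{OPT}-\tfrac34\}.$$
*In particular, the algorithm is a $(1/2+c/4)$-approximation.*

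By Proposition 1, the number 3/4 cannot be lowered unless P = NP. The same method shows that nearly perfect aggregation can be found when it exists, in contrast with Theorem 1.

**Theorem 3.** *For every $\varepsilon>0$ there are $\delta>0$ and a polynomial-time algorithm that, given any network of competent voters with $\mathrm{OPT}\ge1-\delta$, returns a delegation with accuracy at least $1-\varepsilon$.*

The algorithm fixes a parameter $\lambda$ and limits the weight of guru $g$ to about $b_g/\lambda$. For each power of two $u$, it uses confluent flow to build trees of size at most $u$ whose gurus have bias at least $\lambda u$. It then merges these forests in increasing order of $u$.

A new tree may cut through older ones. When it does, it keeps the votes it has cut off, and we prune it so that it does not become too large. A captured vote is credited at least twice as much in its new tree as in its old one, so the losses do not accumulate over the levels.

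Voters left outside the trees vote directly. This step is where competence matters: their votes add some noise, but no negative drift.

## 6 Unrestricted instances

When misinformed voters and poor connectivity are both allowed, the polylogarithmic bound of Becker et al. (2021) can be made almost exponential.

**Proposition 2.** *For every $\varepsilon\in(0,1)$, unless P = NP, ODP has no polynomial-time $2^{-n^{1-\varepsilon}}$-approximation, even if every competence is $0$ or $1/2$.*

Their bound also holds when voters are only slightly misinformed, whereas our reduction uses voters who are always wrong. In our instances, a correct outcome requires almost all large trees to vote correctly. Each additional large tree then roughly halves the accuracy, and this loss multiplies across independent copies.

## 7 Conclusion

The two known 1/2-approximations for optimal delegation have different status. On connected networks, following the best voter is optimal in the worst case among efficient algorithms, unless P = NP. With competent voters direct voting is not, and 3/4 is the exact level of optimal accuracy above which an efficient algorithm can always beat a coin.

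It remains to find the best ratio for competent voters, which lies between $1/2+c/4$ and $2/3$. Our hard instances also have a special structure, and our results do not settle the approximability of ODP on complete networks.

## A Proofs

Throughout, the *size* of a star or tree is its number of vertices.

### A.1 Proofs of Section 4

We first construct a single chain. Its vertices carry *scores*, which will later be rescaled into biases.

**Lemma 1.** *Fix an integer $m\ge1$. From a CNF formula $\varphi$ one can construct in polynomial time a connected undirected graph $H$ on $N$ vertices, rational scores $s_v$ with $|s_v|\le mN$, and an integer $M\ge1$, with the following properties. For a delegation $d$ of $H$, write $\Gamma(d)=\sum_g s_gw_g$.*

1. *If $\varphi$ is satisfiable, some $d$ has $\Gamma(d)\ge mM$ and $\rho(d)^2\le5M^2$.*
2. *If $\varphi$ is unsatisfiable, every $d$ has $\Gamma(d)\le2\sqrt m\,\rho(d)$.*

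*Proof.* Let $\varphi$ have $\nu$ variables and $\kappa$ clauses, all nonempty. Set
$$A=3\nu+1+\kappa,\quad q=2mA,\quad W=2Aq^m,\quad T=2A^2q^m,\quad M=TW.$$
For fixed $m$, these numbers are polynomial in the size of $\varphi$.

*The graph.* A *gate* has junction vertices $y_0,\dots,y_\nu$ and literal vertices $x_i,\bar x_i$ for $1\le i\le\nu$. Both $x_i$ and $\bar x_i$ are adjacent to $y_{i-1}$ and $y_i$. For each clause, the gate also has a *clause star* of size $W$, whose centre is adjacent to the literals of that clause. A gate has at most $AW$ vertices.

Stage $0$ is a star of size $M$. For $1\le i\le m$, stage $i$ consists of $Tq^i$ gates, so there are at most $2Tq^m$ gates in total. Arrange the gates in a row in order of stage. Join $y_\nu$ of each gate to $y_0$ of the next, and join the centre of stage $0$ to $y_0$ of the first gate. Consecutive stages are thus joined by a single edge.

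*The scores.* Let $\ell(v)$ be the stage of $v$, and let $\bar\ell$ be the average of $\ell$ over all $N$ vertices. Vertices of clause stars have score $-mN$. Every other vertex $v$ has score $\ell(v)-\bar\ell$. Write $g(v)$ for the guru of $v$. If no guru lies in a clause star, then
$$\Gamma(d)=\sum_v\big(\ell(g(v))-\ell(v)\big).\tag{1}$$

*Part 1.* Fix a satisfying assignment. Form one tree from stage $0$, all junctions and all false literals, with the last junction as its guru. Make every true literal a guru, and attach each clause star to a true literal of its clause.

In (1), each vertex of stage $0$ contributes $m$ and no term is negative, so $\Gamma(d)\ge mM$. The long tree has size at most $M+A\cdot2Tq^m=2M$. Every other tree lies inside one gate, so their squared sizes sum to at most $2Tq^m(AW)^2=M^2$. Hence $\rho(d)^2\le5M^2$.

*Part 2.* If some guru lies in a clause star, then $\Gamma(d)\le-mN+mN=0$. Assume that none does. Then each leaf of a clause star delegates to its centre, and the centre delegates to one of its literals.

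We claim that a tree containing a path from $y_0$ to $y_\nu$ in some gate contains a whole clause star of that gate. This is clear if the path meets a clause star. Otherwise the path contains $x_i$ or $\bar x_i$ for each $i$. Choose one such literal for each $i$ and declare it false. Since $\varphi$ is unsatisfiable, some clause has all its literals false, and hence on the path. Its star therefore belongs to the tree.

Now consider a tree of size $w$ whose guru lies in stage $h$. Its vertices in stages $h-1$ and above contribute at most $w$ to (1). Suppose that it also has a vertex in a stage at most $h-2$. The path from that vertex to the guru crosses every gate of stage $h-1$, so $w\ge Tq^{h-1}W$ by the claim. The number of vertices in stages $0,\dots,h-2$ is at most
$$ATW(1+q+\dots+q^{h-2})\le2ATWq^{h-2}=\frac{TWq^{h-1}}m\le\frac wm,$$
and each contributes at most $m$. In all cases, the tree contributes at most $2w$.

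A tree with positive contribution contains one of the $m$ edges between consecutive stages, so there are at most $m$ such trees. The Cauchy–Schwarz inequality gives $\Gamma(d)\le2\sqrt m\,\rho(d)$. ∎

**Proof of Theorem 1.** Fix an integer $t\ge4$, and put $\eta=1/t$ and $m=(2t)^4$. Apply Lemma 1 to a formula $\varphi$, and set
$$K=36N^4t^4,\qquad\Delta=m^{-3/4}K^{-1/2}.$$
The number $\Delta$ is rational and satisfies $\Delta mN^2\le\eta$.

Take $K$ copies of $H$, and add a *hub* adjacent to one vertex of each copy. Give the hub bias $0$, and give each copy of $v$ bias $\Delta s_v$. The network is connected and undirected, it has an odd number $KN+1$ of voters, and every bias is at most $\eta$ in absolute value.

*Suppose that $\varphi$ is satisfiable.* Use the delegation from Lemma 1 in every copy, and let the hub vote. The drift is at least $K\Delta mM=m^{1/4}\sqrt K\,M$, and the squared noise is at most $6KM^2$. By Hoeffding's inequality,
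$$\mathrm{OPT}\ge1-e^{-\sqrt m/12}=1-e^{-t^2/3}.$$

*Suppose that $\varphi$ is unsatisfiable.* Fix any delegation, and let $w_0$ be the size of the tree containing the hub. Every other tree lies in one copy and has size at most $N$. Let $Y$ be the sum of $w_gX_g$ over these other trees, and let $r^2$ be the sum of their squared sizes.

On a copy that the hub's tree does not meet, we have a delegation of $H$. By Lemma 1 and Cauchy–Schwarz, these copies together contribute at most $2\sqrt m\,\Delta\sqrt K\,r=\eta r$ to $\mathbb EY$. The hub's tree meets at most $w_0$ copies, each of which contributes at most $\Delta mN^2\le\eta$. Thus
$$\mathbb EY\le\eta(r+w_0).\tag{2}$$
Conditioning on the vote of the hub's tree gives
$$\Pr(S>0)\le\tfrac\eta2+\tfrac12\big[\Pr(Y>-w_0)+\Pr(Y>w_0)\big].\tag{3}$$

*Case 1: $r\le\sqrt\eta\,w_0$.* By (2), $\mathbb EY\le w_0/2$. Also $\operatorname{Var}Y\le\eta w_0^2$. Chebyshev's inequality gives $\Pr(Y>w_0)\le4\eta$, so (3) is at most $1/2+5\eta/2$.

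*Case 2: $r>\sqrt\eta\,w_0$.* Let $\sigma^2=\operatorname{Var}Y$. Then $\sigma\ge r/2$, and (2) gives $\mathbb EY\le2\sqrt\eta\,r\le4\sqrt\eta\,\sigma$. Counting voters gives $K\le w_0+r^2\le2r^2/\sqrt\eta$, so $r\ge4Nt$. The Berry–Esseen error for $Y$ is therefore at most $1.2N/\sigma\le\eta$. It follows that
$$\Pr(Y>-w_0)+\Pr(Y>w_0)\le\Phi\Big(4\sqrt\eta+\frac{w_0}\sigma\Big)+\Phi\Big(4\sqrt\eta-\frac{w_0}\sigma\Big)+2\eta\le1+4\sqrt\eta+2\eta.$$
The last step uses $\Phi(x)+\Phi(-x)=1$ and $\Phi'\le1/2$.

In both cases the accuracy is at most $1/2+3\sqrt\eta$. Choosing $t$ large in terms of $\varepsilon$ proves the gap. The statements about algorithms follow because the accuracy of an algorithm's output can be computed in polynomial time. ∎

### A.2 Proofs of Section 5

#### A.2.1 Proof of Proposition 1

We reduce from Set Splitting, which is NP-complete (Garey and Johnson, 1979). Given $C$ nonempty subsets of a ground set of $u$ elements, it asks for a two-colouring of the elements in which no subset is monochromatic. Add $u$ new elements that lie in no subset. If a valid colouring exists, there is now one with $u$ elements of each colour.

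Fix an integer $k\ge\varepsilon^{-2}$, and put $Q=kC$ and $z=u+k$. The network has four parts.

- The $2u$ elements form a clique.
- For each subset there are $k$ *large* stars of size $(Q+1)z$ and $k$ *small* stars of size $z$. Their centres are adjacent to the elements of that subset.
- An *anchor* star of size $Q^2z$ has its centre adjacent to all elements.
- One further voter is isolated.

The isolated voter has competence $1$. The other $2u+2Q(Q+1)z$ voters have competence $1/2$. Their weighted vote total $Y$ is even and symmetrically distributed, so every delegation has accuracy
$$\Pr(Y\ge0)=\tfrac12+\tfrac12\Pr(Y=0).$$

Suppose that a valid colouring exists, and take a balanced one. Form one tree from the first colour class and the large stars. Form another from the second class, the small stars and the anchor. Both have size $u+Q(Q+1)z$, so the accuracy is $3/4$.

Suppose that no valid colouring exists, and fix a delegation. If the non-isolated voters form at least $k$ trees, then $\Pr(Y=0)\le1/\sqrt k\le\varepsilon$. This is the Littlewood–Offord bound of Erdős (1945): a sum of $j$ nonzero numbers with independent fair signs vanishes with probability at most $2^{-j}\binom j{\lfloor j/2\rfloor}\le1/\sqrt j$.

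It remains to show that $Y=0$ is impossible with fewer than $k$ trees. Suppose that it occurs, and give each voter the sign of her guru's vote. A leaf whose sign differs from that of its centre is a tree by itself, so there are fewer than $k$ such leaves.

Let $\alpha$ and $\beta$ be the sums of the signs of the large and small centres, respectively. Let $\tau$ be the sign of the anchor's centre. Then
$$0=\frac Yz=(Q+1)\alpha+\beta+Q^2\tau+e=(Q+1)(\alpha+Q\tau)+(\beta-Q\tau)+e,$$
where $|e|<(2u+2k)/z=2$. Both $\alpha+Q\tau$ and $\beta-Q\tau$ are even integers, so $e$ is an even integer and must be $0$. Since $|\beta-Q\tau|\le2Q<2(Q+1)$, both of these integers vanish. Hence all large centres have sign $-\tau$ and all small centres have sign $\tau$.

Some subset is monochromatic under the signs of the elements. Either its $k$ large centres or its $k$ small centres have the opposite sign to all its elements. The tree of each such centre is confined to its own star. This gives $k$ distinct trees, a contradiction. ∎

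#### A.2.2 Building trees

From now until the end of Section A.2, all biases are nonnegative. A *partial delegation* is a family of disjoint trees in the network, each directed towards its guru. Voters outside the trees are *free*. The drift of a partial delegation is $\sum_g b_gw_g$, summed over its trees. Its accuracy is computed by letting the free voters vote directly.

We use the following theorem of Chen et al. (2007).

> Consider a directed graph with a set of sinks and nonnegative demands at its nodes. Suppose that all demands can be routed to the sinks so that at most $u$ units pass through any node, counting its own demand. Then one can find in polynomial time a confluent flow that obeys the same bound and routes at least one third of the total demand.

**Lemma 2.** *Given $U\subseteq V$ and an integer $u\ge1$, one can find in polynomial time a partial delegation with gurus in $U$ and trees of size at most $u$, with the following property. For every delegation $d$, it covers at least $\frac13\sum\min\{w_g,u\}$ voters, where the sum is over the gurus $g$ of $d$ that lie in $U$.*

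*Proof.* For each $v\in U$, add a new sink with a single incoming arc, from $v$. Compute a maximum flow in which each voter supplies at most one unit and each node carries at most $u$ units. Its value $F$ is at least $\sum\min\{w_g,u\}$, because the trees of $d$ with gurus in $U$, trimmed to size at most $u$, define such a flow.

Apply the theorem above with the supplies of this flow as demands. For $v\in U$, the voters through which flow travels to the sink of $v$ form a tree with guru $v$, and these trees are disjoint. Each tree routes at most $u$ units and at most one unit per voter. After we trim each tree to size at most $u$ by deleting leaves, the trees still cover at least $F/3$ voters. ∎

For a delegation $d$ and a rational $\lambda\in(0,1]$, define
$$D_\lambda(d)=\sum_gb_g\min\{w_g,\ b_g/\lambda\}.$$

**Lemma 3.** *Given $\lambda$, one can find in polynomial time a partial delegation, with a label $u_g$ on each tree, such that $b_g\ge\lambda u_g$ and $w_g\le2u_g$. Moreover, its value $\mathrm{val}=\sum_gu_gw_g$ satisfies*
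$$D_\lambda(d)\le24\lambda\,\mathrm{val}+\sum_{v\in V}b_v\qquad\text{for every delegation }d.$$

*Proof.* Start with no trees, and process $u=1,2,4,\dots$ while $u\le1/\lambda$. When we reach $u$, the *old* trees have labels at most $u/2$, and hence sizes at most $u$. Apply Lemma 2 with $U=\{v:b_v\ge\lambda u\}$. This gives trees $F_1,\dots,F_k$ of sizes $a_1,\dots,a_k\le u$. Put $m_u=\sum_ia_i$.

*Merging.* For each $i$ we choose a *core*, which is a subtree of $F_i$ containing its guru. Voters in cores behave as they do in the trees $F_i$. All other voters in old trees keep their old choices.

Each of the latter voters follows her old path until she meets a core or reaches her old guru. The result is therefore a partial delegation that covers every previously covered voter. It consists of one *new* tree around each core, together with the remains of the old trees. New trees get label $u$, and old trees keep their labels.

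Initially let each core be all of $F_i$, so that new tree $i$ has size at least $a_i$. While some new tree $i$ has size greater than $a_i+u$, remove a leaf $x$, other than the guru, from its core.

Such a leaf exists. Indeed, a core consisting of a single voter collects only herself and members of her old tree, which is at most $u$ voters. For the same reason, removing $x$ takes at most $u$ voters out of new tree $i$. No other new tree loses a voter. Thus, after at most $n$ removals, every new tree $i$ has size between $a_i$ and $a_i+u\le2u$.

*The gain in value.* Let $n'\ge m_u$ be the total size of the new trees. They have value $un'$. The old trees have lost at most $n'$ voters, each counted with a label of at most $u/2$. Hence the value has increased by at least $um_u/2$.

Summing over $u$ and using Lemma 2, we obtain for every delegation $d$ with weights $w_g$ that
$$\mathrm{val}\ge\frac16\sum_u\ \sum_{g:\,b_g\ge\lambda u}u\min\{w_g,u\}.$$
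If $b_g\ge\lambda$, then one of the processed values satisfies $b_g/(2\lambda)<u\le b_g/\lambda$. The corresponding term is at least $b_g\min\{w_g,b_g/\lambda\}/(4\lambda)$. If $b_g<\lambda$, then $g$ contributes at most $b_g$ to $D_\lambda(d)$. The inequality follows. ∎

Call a partial delegation *quiet* if $\sum_gw_g^2\le n/2$. A quiet partial delegation leaves at least $n/2$ voters free.

**Lemma 4.** *Let $n\ge40$. Given $\lambda$, one can find in polynomial time a quiet partial delegation for which at least one of the following holds.*

- *(a) Its drift is at least $\lambda n/8$.*
- *(b) Every delegation $d$ satisfies $D_\lambda(d)\le4\lambda n$.*

*Proof.* We return whichever of two candidates has the larger drift. The first consists of the $(n-1)/2$ most competent voters, each forming a tree by herself. Its drift is at least $\frac13\sum_vb_v$.

For the second, take the output of Lemma 3 and delete leaves one at a time until it is quiet. A tree of size one counts as a leaf. If nothing is deleted, the drift is at least $\lambda\,\mathrm{val}$. Otherwise, the last deletion reduces $\sum_gw_g^2$ by at most $\sqrt{2n}+1\le n/4$. The final sum is then at least $n/4$, and the drift is at least
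$$\lambda\sum_gu_gw_g\ge\frac\lambda2\sum_gw_g^2\ge\frac{\lambda n}8.$$

If (a) fails, it follows that $\mathrm{val}<n/8$ and $\sum_vb_v<3\lambda n/8$. Lemma 3 then gives (b). ∎

#### A.2.3 From drift to accuracy

We represent a vote with bias $b_g\ge0$ as follows. Let $B_g$ be a Bernoulli variable with mean $b_g$, and let $R_g$ be an independent fair sign. Set $X_g=1$ if $B_g=1$, and $X_g=R_g$ otherwise. Then
$$R_g\le X_g\le R_g+2B_g,\qquad\mathbb E(X_g-R_g)=b_g.\tag{4}$$

**Lemma 5.** *There are absolute constants $c_1>0$ and $n_0\ge40$ such that, for $n\ge n_0$, a quiet partial delegation with drift $\mu$ has accuracy at least*
$$\max\Big\{\tfrac12+c_1\min\{1,\mu/\sqrt n\},\ \ 1-e^{-\mu^2/(3n)}\Big\}.$$

*Proof.* Including the free voters, the drift is at least $\mu$ and the squared noise is at most $3n/2$. Hoeffding's inequality gives the second bound.

For the first bound, lower the biases of the free voters to zero, which cannot increase the accuracy. Write $S=D+Z+F$, where
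$$D=\sum_gw_gB_g,\qquad Z=\sum_{g:\,B_g=0}w_gR_g,$$
and $F$ is the sum of the $f\ge n/2$ free votes. Given $B=(B_g)$, the variable $Z+F$ is symmetric. Therefore
$$\Pr(S>0\mid B)-\Pr(S<0\mid B)=\Pr(-D<Z+F\le D\mid B).\tag{5}$$

The conditional variance of $Z$ is at most $n/2$, so $|Z|\le\sqrt n$ with conditional probability at least $1/2$. Fix such a value of $Z$, and let $D'=\min\{D,\lceil\sqrt n\rceil\}$. The interval $(-D'-Z,\ D'-Z]$ contains exactly $D'$ integers with the same parity as $f$. Each has absolute value at most $3\sqrt n\le5\sqrt f$.

By the de Moivre–Laplace local limit theorem, $F$ takes each of these values with probability at least $c_0/\sqrt n$, for an absolute $c_0>0$ and all large $n$. Hence (5) is at least $\frac{c_0}2\min\{1,D/\sqrt n\}$.

Finally, $w_g\le\sqrt n$ for every $g$, and $\min\{1,\sum_g y_g\}\ge1-\prod_g(1-y_g)$ whenever all $y_g\in[0,1]$. By independence,
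$$\mathbb E\min\{1,D/\sqrt n\}\ge1-\prod_g\Big(1-\frac{b_gw_g}{\sqrt n}\Big)\ge1-e^{-\mu/\sqrt n}\ge\tfrac12\min\{1,\mu/\sqrt n\}.$$
The first bound follows with $c_1=c_0/8$. ∎

**Lemma 6.** *Let $Y=\sum_gw_gR_g$, where the $w_g$ are positive integers with sum $n$.*

1. *We have $\Pr(Y\ge-\sqrt n/4)\le3/4$.*
2. *For every $a\ge1$ there is $\beta(a)>0$ such that $\Pr(Y<-a\sqrt n)\ge\beta(a)$ whenever $n\ge4a^2$.*

*Proof.* For part 1, put $x=\sqrt n/4$. By symmetry it suffices to show that $\Pr(|Y|\le x)\le1/2$. If some $w_g>x$, then for any values of the other signs, at most one value of $R_g$ gives $|Y|\le x$. Otherwise we apply Berry–Esseen. Since $Y$ has standard deviation at least $\sqrt n$,
$$\Pr(|Y|\le x)\le\Big(\frac2{\sqrt{2\pi}}+1.2\Big)\frac x{\sqrt n}\le\frac12.$$

For part 2, choose an integer $k$ with $a/k\le\Phi(-\sqrt2a)/2$. Consider the $k$ largest weights, or all the weights if there are fewer than $k$. If they sum to more than $a\sqrt n$, the probability in question is at least $2^{-k-1}$.

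Otherwise, each remaining weight is at most $a\sqrt n/k$, and the remaining weights sum to at least $n/2$. Their signed sum therefore has variance at least $n/2$. By Berry–Esseen, it is below $-a\sqrt n$ with probability at least
$$\Phi(-\sqrt2a)-a/k\ge\Phi(-\sqrt2a)/2.$$
Independently, the signed sum of the $k$ largest weights is nonpositive with probability at least $1/2$. ∎

Both remaining proofs use the same consequence of alternative (b) in Lemma 4. Put $\theta=\lambda\sqrt n$. Given a delegation, call a guru *heavy* if $w_g>b_g/\lambda$, and *light* otherwise. If (b) holds, then
$$\sum_{g\text{ heavy}}b_g^2\le4\theta^2,\qquad\sum_{g\text{ light}}b_gw_g\le4\theta\sqrt n.\tag{6}$$

#### A.2.4 Proof of Theorem 2

For $n<n_0$, use exhaustive search. Otherwise, let $L$ be four times the product of the denominators of the competences. Run Lemma 4 for every $\lambda=2^{-i}$ in the interval $[1/(40nL),\,1]$, and return the most accurate result. This takes polynomial time. By Lemma 5, the output has accuracy at least $1/2$.

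Suppose that $\gamma=\mathrm{OPT}-3/4$ is positive. Then $\gamma\ge1/L$, so one of the values of $\lambda$ that we tried has $\gamma/40\le\theta<\gamma/20$. We show that alternative (b) fails for this $\lambda$.

Assume that (b) holds, and apply (6) to an optimal delegation. Replace the votes of the heavy gurus by fair signs. The $\chi^2$-divergence of the original distribution from the new one is
$$\prod_{g\text{ heavy}}(1+b_g^2)-1\le e^{4\theta^2}-1\le8\theta^2.$$
Total variation distance is at most half the square root of this divergence. Hence the accuracy changes by at most $2\theta$.

After the replacement, let $Y=\sum_gw_gR_g$, summed over all gurus. By (4) and (6), the difference $S-Y$ is nonnegative and has mean at most $4\theta\sqrt n$. By Markov's inequality, it exceeds $\sqrt n/4$ with probability at most $16\theta$. Part 1 of Lemma 6 now gives
$$\mathrm{OPT}\le\tfrac34+16\theta+2\theta<\tfrac34+\gamma,$$
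a contradiction.

Thus (a) holds, and the partial delegation found for this $\lambda$ has drift at least $\theta\sqrt n/8\ge\gamma\sqrt n/320$. By Lemma 5, its accuracy is at least $1/2+c\gamma$, where $c=\min\{c_1/320,\,1/2\}$.

Finally, the ratio $\big(1/2+c\max\{0,x-3/4\}\big)/x$ is decreasing in $x\in(0,1]$. It is therefore at least its value at $x=1$, which is $1/2+c/4$. ∎

#### A.2.5 Proof of Theorem 3

We may assume that $\varepsilon\le1/2$. Choose an integer $t\ge1$ with $e^{-t^2/192}\le\varepsilon/2$, and put $a=288t^3$. For $n<\max\{n_0,4a^2\}$, use exhaustive search. Otherwise, return the most accurate of the following candidates.

- The output of Lemma 4 for the power of two $\lambda$ that satisfies $t\le\theta<2t$.
- For each voter $v$, the delegation in which all $r_v$ voters who can reach $v$, including herself, form a tree with guru $v$, and everyone else votes directly.

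Suppose that every candidate has accuracy below $1-\varepsilon$. We show that every delegation then errs with a probability bounded below in terms of $\varepsilon$ alone.

Under alternative (a), Lemma 5 would bound the error of the first candidate by $e^{-t^2/192}$. So (b) holds. By Hoeffding's inequality, the candidate for $v$ errs with probability at most $1-p_v+e^{-r_v^2/(2n)}$. So every voter with $p_v\ge1-\varepsilon/2$ has $r_v<t\sqrt n$.

Fix any delegation. Let $\mathcal H$ be the set of heavy gurus with $p_g<1-\varepsilon/2$. The other heavy gurus have bias at least $1/2$, so by (6) there are at most $64t^2$ of them. Each has weight below $t\sqrt n$. Using (6) again for the light gurus,
$$\sum_{g\notin\mathcal H}b_gw_g\le8t\sqrt n+64t^3\sqrt n\le72t^3\sqrt n.$$

Let $\Pr'$ be the distribution in which the votes of the gurus in $\mathcal H$ are replaced by fair signs. Under $\Pr'$, inequality (4) gives
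$$S\le Y+2\sum_{g\notin\mathcal H}w_gB_g,\qquad Y=\sum_gw_gR_g.$$
The second term is independent of $Y$. By Markov's inequality, it is at most $a\sqrt n$ with probability at least $1/2$. Part 2 of Lemma 6 gives $\Pr'(S<0)\ge\beta(a)/2$.

For $g\in\mathcal H$ we have $1-b_g^2>\varepsilon$, and hence $1/(1-b_g^2)\le e^{b_g^2/\varepsilon}$. Applying Cauchy–Schwarz to the likelihood ratio, and then (6), we get
$$\Pr{}'(S<0)^2\le\Pr(S<0)\prod_{g\in\mathcal H}\frac1{1-b_g^2}\le\Pr(S<0)\,e^{16t^2/\varepsilon}.$$
Every delegation therefore errs with probability at least $\delta_0=\frac14\beta(a)^2e^{-16t^2/\varepsilon}$. The theorem holds with $\delta=\min\{\varepsilon,\delta_0/2\}$. ∎

### A.3 Proofs of Section 6

**Proof of Proposition 2.** We reduce from Set Cover. An instance consists of $s$ sets that together cover $u$ elements, and an integer $1\le k\le s$. The question is whether $k$ of the sets suffice. Put
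$$B=16s(k+1),\qquad K=(4uB)^{\lceil1/\varepsilon\rceil}.$$

Take $K$ copies of the following network. Each set is a voter with competence $1/2$ and no outgoing arcs. Each element is a star of $B$ voters with competence $0$. Arcs lead from the leaves of the star to its centre, and from the centre to the sets that contain the element.

Add $KuB-Ks-1$ isolated voters with competence $0$. Then $n=2KuB-1$. A majority requires $KuB$ votes, which is exactly the number of voters in stars.

Suppose that $k$ sets suffice. In each copy, send all the stars to these sets. The outcome is correct whenever all these gurus are, so $\mathrm{OPT}\ge2^{-kK}$.

Suppose that $k$ sets do not suffice. A guru inside a star is always wrong, so making her delegate cannot reduce the accuracy. We may therefore assume that every star is delegated whole to a set voter. Then at least $J=(k+1)K$ set voters hold at least one star. Fix $J$ of them.

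The set voters have only $Ks$ votes of their own. A correct outcome thus requires that at most $Ks$ star votes be wrong. So at most $Ks/B=xJ$ of the $J$ chosen voters can be wrong, where $x=1/(16(k+1)^2)$. The binary entropy function satisfies $h(x)\le2\sqrt x$, and the entropy bound on binomial tails gives
$$\mathrm{OPT}\le2^{-J+h(x)J}\le2^{-kK-K/2}.$$

Finally, $n^{1-\varepsilon}<2uB\,K^{1-\varepsilon}\le K/2$. A $2^{-n^{1-\varepsilon}}$-approximation would therefore distinguish the two cases. ∎
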